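\documentclass[12pt]{amsart}

\usepackage[colorlinks=true]{hyperref}
\usepackage{amssymb}
\usepackage{eucal}

\newcommand{\lra}{\longrightarrow}
\newcommand{\bu}{\mathbf{1}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Cois}{\mathrm{Cois}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\DR}{\mathbf{DR}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Isot}{\mathrm{Isot}}
\newcommand{\Lagr}{\mathrm{Lagr}}
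\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Pol}{\mathbf{Pol}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Symp}{\mathrm{Symp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Non-degenerate coisotropic structures via the Liouville form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Melani and Safronov that non-degenerate $n$-shifted coisotropic structures on a morphism of derived Artin stacks are equivalent to $n$-shifted Lagrangian structures. We describe both in terms of a graded mixed algebra with a one-form which is invariant up to an exact form. The comparison then follows from the universal property of the de Rham algebra, without obstruction theory. The equivalence between non-degenerate shifted Poisson structures and shifted symplectic structures is obtained as a special case.
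\end{abstract}
\maketitle

\tableofcontents

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\section*{Introduction}

This paper gives a new proof of the comparison between shifted coisotropic and shifted Lagrangian structures established in \cite{MS2}. The proof has three steps:
\begin{itemize}
\item An isotropic structure is the same as a linear one-form on the de Rham algebra which the de Rham differential preserves up to an exact form.

\item A coisotropic structure is the same as a mixed structure on the algebra of polyvectors which preserves the Liouville one-form up to an exact form.

\item In the non-degenerate case the two graded mixed algebras are canonically equivalent, so the two descriptions coincide.
\end{itemize}

\subsection*{Non-degenerate coisotropic structures}

An $n$-shifted coisotropic structure on a morphism $f\colon L\to X$ includes an $n$-shifted Poisson structure on $X$. It is called non-degenerate if the induced maps $\bL_X\to\bT_X[-n]$ and $\bL_L\to\bT_{L/X}[1-n]$ are equivalences. Likewise, a Lagrangian structure on $f$ includes a symplectic structure on $X$. The following statement was conjectured in \cite[Conjecture 3.4.5]{CPTVV} and proved in \cite[Theorem 4.22]{MS2} (see Theorem \ref{thm:stacks} below).

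\begin{theorem}
For every morphism $f\colon L\to X$ of derived Artin stacks and every integer $n$, the canonical map
\[\Cois^{nd}(f,n)\lra \Lagr(f,n)\]
is an equivalence of spaces.
\end{theorem}

For empty $L$ this is the equivalence $\Pois^{nd}(X,n)\simeq\Symp(X,n)$, proved in \cite{CPTVV} with a Darboux lemma and by Pridham \cite{Pri1} with obstruction theory. Pridham \cite{Pri2} extended his method to $0$-shifted Lagrangians, and Melani and Safronov adapted it to all shifts. That method introduces a space of compatible pairs of a polyvector and a form and truncates it by weight. It treats weight two separately, constructs the obstructions to raising the weight, checks that they respect the compatibility equation, and inverts the linearization of this equation.

We use none of these constructions, and we do not assume the absolute case. Our inputs are the description of coisotropic structures by polyvectors from \cite{MS1}, the universal property of the de Rham algebra, and the formal localization of \cite{CPTVV}, through which coisotropic structures on stacks are defined.

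\subsection*{The Liouville form}

Here is the argument for Poisson structures on a smooth algebra $A$ with coordinates $x_i$. Polyvectors are functions on the shifted cotangent bundle, which carries the Liouville form $\theta=\sum\xi_i\,\rd x_i$. By Cartan's formula, a derivation $v$ of positive weight is Hamiltonian if and only if $\cL_v\theta$ is exact. So a Poisson structure amounts to a differential $\epsilon$ on the algebra of polyvectors such that $\cL_\epsilon\theta=\rd h$ for some $h$.

The Schouten bracket does not appear in this description, which makes sense for any graded algebra with a one-form. Take the de Rham algebra, with generators $x_i$ and $y_i=\epsilon x_i$. A form $\eta=\sum\eta_{ij}y_i\,\rd x_j$ satisfies $\cL_\epsilon\eta=\rd h$ exactly when $h$ is a closed two-form and $(\eta_{ij})$ is its matrix. Finally, a Poisson structure is non-degenerate exactly when its algebra of polyvectors is isomorphic to the de Rham algebra, and the isomorphism is determined by the form $\eta$ which corresponds to $\theta$. Each of these steps is homotopy invariant. To treat a morphism $A\to B$ we regard it as one algebra in the category of arrows.

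The geometric ideas involved are known. Poisson manifolds are described as symplectic dg manifolds of degree one in \cite{Ro}. The forms $\eta$ are the infinitesimally multiplicative forms of \cite{BCWZ}, in the linear presentation of \cite{BCO}. Equivalently, a Poisson structure is a Lagrangian map to a formal thickening. This proposal of Costello and Rozenblyum was verified for ordinary Poisson structures in \cite{Sp,PS}, and for shifted Poisson structures on derived schemes by Tomi\'c \cite{To}. His theorem is the result closest to our Theorem \ref{thm:polyvectors}. He passes between the Schouten bracket and a symplectic form by adapting the theory of Melani and Safronov to graded mixed algebras. We make this passage directly, which allows us to deduce their theorem from it. Khudaverdian and Voronov \cite{KV} observed that the comparison map is a Legendre transform when the bivector is strictly invertible.

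\addtocontents{toc}{\protect\setcounter{tocdepth}{2}}

\section{Recollections}

In this section we collect the definitions and the results of \cite{CPTVV} and \cite{MS1} on which the proof relies.

\subsection{Notations}

\begin{itemize}
\item $k$ is a field of characteristic zero and $n$ is any integer. Derived Artin stacks are locally of finite presentation over $k$.

\item $M$ is a symmetric monoidal dg model category satisfying the assumptions of \cite[Section 1.1]{MS1}, and $\cM$ is its $\infty$-category. In order to speak of kernels we also ask that $M$ be abelian, that fibrations be surjective and that short exact sequences be fiber sequences. These three properties hold for complexes and pass to graded mixed objects, Ind-objects, diagrams and modules. This covers the categories used in formal localization.

\item All constructions are internal to $M$, and derived unless they are called strict. Formulas are written with elements. A point of $V\in\cM$ is a morphism $\bu\to V$. The complex of such morphisms is $\Gamma(V)$ and its cohomology is $\rH(V)$.

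\item A \emph{pair} is an arrow $V=(V_0\to V_1)$, and $V_\rel$ is its fiber. Pairs are tensored componentwise.

\item $V^p$ is the weight $p$ part of a graded object $V$, and $\bu(p)$ is the unit placed in weight $p$.

\item A \emph{positive Lie algebra} $\h$ is a dg Lie algebra graded by weights $\geq1$, with bracket of weight $0$. Its representations in $\cM^{gr}$ form a symmetric monoidal $\infty$-category $\Rep_\h$. For $V\in\Rep_\h$ each $V^{\geq p}$ is a subrepresentation, so there are connecting morphisms
\[\partial\colon V^p\lra V^{\geq p+1}[1],\]
where $\h$ acts trivially on $V^p$. For a point $v$ of $V^p$, the morphism $\partial v\colon\bu(p)\to V^{\geq p+1}[1]$ is the Chevalley--Eilenberg cocycle $x\mapsto xv$.

\item $\fe$ is the abelian Lie algebra spanned by an element $\epsilon$ of degree $1$ and weight $1$, so that $\Rep_\fe$ consists of graded mixed objects. The space $\Map_{\Rep_\fe}(\bu(p),V)$ is computed by the total complex $\prod_{i\geq p}\Gamma(V^i)$, with differential twisted by $\epsilon$. In particular,
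\begin{equation}\label{eq:total}
\Map_{\Rep_\fe}(\bu(1),V^{\geq2})\simeq\Map_{\Rep_\fe}(\bu(2),V).
\end{equation}
\end{itemize}

\subsection{Lagrangian structures on algebras}

Let $f\colon A\to B$ be a morphism of commutative algebras in $\cM$ such that $\bL_A$ and $\bL_B$ are dualizable. We regard it as a commutative algebra $R$ in pairs. It has the two modules
\[\bL_R=(\bL_A\to\bL_B),\qquad \bN=(\bT_A\to\bT_{B/A}[1]).\]
The coevaluation of $\bL_A$ and the null-homotopy of $\bT_B\to f^*\bT_A\to\bT_{B/A}[1]$ define a point $c$ of $(\bN\otimes_R\bL_R)_\rel$. For every $R$-module $V$, contraction with $c$ gives equivalences
\begin{equation}\label{eq:duality}
\Hom_R(\bN,V)\simeq(V\otimes_R\bL_R)_\rel,\qquad
\Hom_R(\bL_R,V)\simeq(V\otimes_R\bN)_\rel.
\end{equation}
Indeed, $V$ is an extension of $(V_0\to0)$ by $(0\to V_1)$, and for these two modules \eqref{eq:duality} is duality for $\bL_A$, $\bL_B$ and $\bL_{B/A}$. The inverse maps evaluate vector fields on one-forms.

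\begin{defn}
An \emph{$\h$-algebra} is a commutative algebra $D$ in pairs of objects of $\Rep_\h$, concentrated in weights $\geq0$, together with an identification $D^0\simeq R$.
\end{defn}

The de Rham algebra is left adjoint to the functor of weight zero parts \cite[Section 1.3]{CPTVV}. Hence
\[\DR(R)=(\DR(A)\to\DR(B))\]
is the initial $\fe$-algebra. Its underlying graded algebra is $\Sym_R(\bL_R[-1])$.

\begin{defn}
The space of \emph{$n$-shifted isotropic structures} on $f$ is
\[\Isot(f,n)=\Map_{\Rep_\fe}(\bu(2),\DR(R)_\rel[n+2]).\]
The polarization of the weight two part of $\omega\in\Isot(f,n)$ corresponds under \eqref{eq:duality} to a morphism $\omega^\sharp\colon\bN\to\bL_R[n]$. The space $\Lagr(f,n)$ of \emph{Lagrangian structures} is the union of the components on which $\omega^\sharp$ is an equivalence.
\end{defn}

\subsection{Coisotropic structures on algebras}

Present $f$ by a fibration between bifibrant commutative algebras in $M$, with kernel $J$. As $B$ is cofibrant, $f$ has a section once the differentials are forgotten, and the conormal sequence splits in the same sense. So $J/J^2[1]$ is a model of $\bL_{B/A}$, and $\Pol(A,n)\to\Pol(B/A,n-1)$ is modeled by the surjection $P\to Q$ of strict graded algebras with
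\[P^p=\Hom_A(\Sym^p_A(\Omega^1_A[n+1]),A),\qquad
Q^p=\Hom_B(\Sym^p_B(J/J^2[n+1]),B).\]
We denote the pair $P\to Q$ by $C$. By dualizability,
\[C\simeq\Sym_R(C^1),\qquad C^1=\bN[-n-1].\]
The kernel $I\simeq C_\rel$ of $P\to Q$ consists of the multiderivations which send arguments in $J$ to $J$. It is therefore closed under the Schouten bracket $\{-,-\}$.

Let $\g$ be the positive Lie algebra of sections of $I^{\geq2}[n+1]$, where a $p$-vector is given weight $p-1$. It acts on $C$ by the derivations $X_u=\{u,-\}$, so $C$ is a $\g$-algebra.

The space $\Cois(f,n)$ of \emph{$n$-shifted coisotropic structures} is the space of lifts of $f$ to a $\bP_{[n+1,n]}$-algebra. By \cite[Theorem 4.15]{MS1} it is the space of graded Lie maps $k(2)[-1]\to\Pol(f,n)[n+1]$. By \cite[Proposition 4.11]{MS1} the target may be computed as the strict kernel of the surjection $P\to Q$. In our grading these results read as follows.

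\begin{thm}[\cite{MS1}]\label{thm:MS1}
There is an equivalence $\Cois(f,n)\simeq\Map(\fe,\g)$, where the mapping space is taken in positive Lie algebras. The forgetful map to $\Pois(A,n)$ is induced by the inclusion $I\subset P$.
\end{thm}

A map $\gamma\colon\fe\to\g$ is a Maurer--Cartan element $\gamma_2+\gamma_3+\cdots$, where $\gamma_p$ is a $p$-vector. Restriction along $\gamma$ makes $C$ into an $\fe$-algebra $C_\gamma$, which receives a unique morphism
\[\mu_\gamma\colon\DR(R)\lra C_\gamma.\]
In weight one this is a shift of the contraction $\gamma^\sharp\colon\bL_R\to\bN[-n]$ with $\gamma_2$. One calls $\gamma$ \emph{non-degenerate} if $\gamma^\sharp$ is an equivalence. Both algebras are free over $R$ on their weight one parts, so this holds if and only if $\mu_\gamma$ is an equivalence.

Let $\sigma$ be the derivation of $\g$ which multiplies a $p$-vector by $p-1$. As a Chevalley--Eilenberg cocycle it is a morphism
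\[\sigma\colon\bu(1)\lra C^{\geq2}_\rel[n+2]\]
in $\Rep_\g$. Its restriction along $\gamma$ is the cocycle $\sigma(\gamma)=\sum(p-1)\gamma_p$ of the total complex. The comparison map is
\[\Lambda\colon\Cois^{nd}(f,n)\lra\Isot(f,n),\qquad
\Lambda(\gamma)=\mu_\gamma^{-1}(\sigma(\gamma)).\]
This is the map of \cite[Section 4.3]{MS2}, where it is defined by solving the equation $\mu_\gamma(\omega)\simeq\sigma(\gamma)$ for $\omega$.

We also allow $B=0$, with $Q=0$ and $I=P$. Then $\Cois(f,n)=\Pois(A,n)$ and $\Lagr(f,n)=\Symp(A,n)$.

\subsection{Formal localization}\label{sect:formal}

For a derived Artin stack $X$, let $\cC_X$ be the $\infty$-category of modules over the twisted crystalline structure sheaf $\bD_{X_{DR}}(\infty)$. The twisted principal parts $\cA_X=\cB_X(\infty)$ form a commutative algebra in $\cC_X$. A morphism $f\colon L\to X$ gives a symmetric monoidal restriction functor $f^*\colon\cC_X\to\cC_L$ and a morphism of algebras $f_\cA\colon f^*\cA_X\to\cA_L$. We need the following facts from \cite[Section 2.4]{CPTVV}; see in particular Remark 2.4.8, Corollary 2.4.12 and Proposition 2.4.15 there.
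\begin{enumerate}
\item[(a)] Perfect complexes on $X$ are equivalent to perfect $\cA_X$-modules, naturally in $X$. The complex $\bL_X$ corresponds to $\bL_{\cA_X}$, which is thus dualizable.
\item[(b)] There is a natural equivalence $\DR(X)\simeq\Gamma(\DR(\cA_X))$ of graded mixed algebras, compatible with (a).
\item[(c)] The de Rham algebra and the Poisson algebra of polyvectors of $\cA_X$ are computed objectwise over $X_{DR}$, so they commute with $f^*$.
\end{enumerate}

The space of $n$-shifted coisotropic structures on $f$ is defined in \cite[Section 2.1]{MS2} to be
\[\Cois(f,n)=\Pois(\cA_X,n)\times_{\Pois(f^*\cA_X,n)}\Cois(f_\cA,n).\]
By (a), a point is non-degenerate if and only if its three images are, so
\begin{equation}\label{eq:coisstack}
\Cois^{nd}(f,n)=\Pois^{nd}(\cA_X,n)\times_{\Pois^{nd}(f^*\cA_X,n)}\Cois^{nd}(f_\cA,n).
\end{equation}
An isotropic structure on $f$ is a closed two-form of degree $n$ on $X$ with a null-homotopy of its pullback to $L$ \cite{PTVV}. Under (b) the pullback factors through the forms on $f^*\cA_X$. Together with (a) this gives
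\begin{equation}\label{eq:lagrstack}
\Lagr(f,n)\simeq\Symp(\cA_X,n)\times_{\Symp(f^*\cA_X,n)}\Lagr(f_\cA,n).
\end{equation}

\section{Moment maps}

In this section we show that isotropic and coisotropic structures on $f\colon A\to B$ are instances of a single notion. No non-degeneracy is assumed.

\subsection{Definitions}

Let $D$ be an $\h$-algebra. We write $\rd\colon D\to\bL_D$ for its universal derivation, and use the same letter for the differential of forms on $D$. When $D=\DR(R)$, it should not be confused with the de Rham differential of $R$, which is $\epsilon$.

\begin{defn}
A \emph{linear form} on $D$ is a point $\eta$ of $(D^1\otimes_R\bL_R)_\rel[n+1]$, regarded as a one-form on $D$ of weight one. A \emph{moment map} for $\eta$ is a morphism
\[h\colon\bu(1)\lra D^{\geq2}_\rel[n+2]\]
in $\Rep_\h$, together with a homotopy $\rd h\simeq\partial\eta$ of morphisms $\bu(1)\to(\bL_D)^{\geq2}_\rel[n+2]$. The $\infty$-groupoid of all triples $(D,\eta,h)$ is denoted by $\Ham(\h)$.
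\end{defn}

Informally, the condition is $\cL_x\eta=\rd h(x)$ for $x\in\h$. For $\h=0$ the space of moment maps is contractible for weight reasons. By \eqref{eq:duality}, a linear form is the same as a morphism of $R$-modules
\[\eta^\sharp\colon\bN\lra D^1[n+1].\]

\subsection{The de Rham algebra}

By \eqref{eq:total}, a moment map on $\DR(R)$ has an underlying isotropic structure $h$.

\begin{prop}\label{prop:deRham}
The map $(\eta,h)\mapsto h$ is an equivalence from the space of linear forms with moment map on the $\fe$-algebra $\DR(R)$ to $\Isot(f,n)$. Moreover, $\eta^\sharp\simeq\pm h^\sharp$.
\end{prop}
\begin{proof}
Put $D=\DR(R)$. The graded mixed $R$-module $K=R\otimes_D\bL_D$ consists of $\bL_R$ in weight $0$ and $D^1=\bL_R[-1]$ in weight $1$. Since $\epsilon$ commutes with $\rd$, its mixed structure $K^0\to K^1[1]$ is the identity.

Let $\Theta=D^{\geq1}\otimes_D\bL_D$ be the fiber of $\bL_D\to K$. Then
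\[\Theta^1=D^1\otimes_R\bL_R,\qquad\Theta^{\geq2}\simeq\bL_D^{\geq2}.\]
The filtration of $\Theta$ by the modules $D^{\geq p}\otimes_D\bL_D$, for $p\geq1$, is finite in each weight. Its quotients $D^p\otimes_RK$ have acyclic total complexes, hence so do $\Theta$ and $\Theta_\rel$. In other words,
\[\partial\colon\Map(\bu,\Theta^1_\rel[n+1])\lra\Map_{\Rep_\fe}(\bu(1),(\bL_D)^{\geq2}_\rel[n+2])\]
is an equivalence. So for each $h$ the solutions $\eta$ of $\partial\eta\simeq\rd h$ form a contractible space.

Now project this equation to $D^1\otimes_RK^1$, the weight two part of the first quotient. The left side becomes $\pm\eta$ and the right side becomes the polarization of the weight two part of $h$. This proves the second claim.
\end{proof}

\subsection{Polyvectors}

Let $\Der(C)=\Hom_C(\bL_C,C)\in\Rep_\g$ be the derivations of the pair $C$. Let $E$ be the Euler derivation, which acts by $p$ on $C^p$.

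The kernel of the surjection $\Omega^1_P\to\Omega^1_Q$ is spanned by the forms $a\,\rd b$ with $a\in I$ or $b\in I$. In either case the derivation $a\{b,-\}$ of $P$ preserves $I$. So the formula $a\,\rd b\mapsto a\{b,-\}$ maps this kernel to the strict derivations of $C$. Composing with the canonical maps from derived to strict forms and from strict to derived derivations, we get a morphism of weight $-1$
\[\Pi\colon(\bL_C)_\rel[n+1]\lra\Der(C),\qquad\Pi(\rd u)=X_u.\]
It is $\g$-equivariant by the Jacobi identity.

The \emph{Liouville form} is the linear form $\theta=\pm c$ on $C$, with the sign fixed by the next lemma. Thus $\theta^\sharp=\pm\id_\bN$. The first claim of the lemma expresses that shifted conormal bundles are Lagrangian; compare \cite{Ca}.

\begin{lm}\label{lm:liouville}
The maps $\Pi$ and $v\mapsto\iota_v\rd\theta$ are equivalences between $(\bL_C)_\rel[n+1]$ and $\Der(C)$. For one choice of sign, $\Pi(\theta)\simeq-E$.
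\end{lm}
\begin{proof}
Since $C\simeq\Sym_R(C^1)$, the morphism $R\to C$ gives fiber sequences
\begin{gather*}
(C\otimes_R\bL_R)_\rel\lra(\bL_C)_\rel\lra(C\otimes_RC^1)_\rel,\\
\Hom_R(C^1,C)\lra\Der(C)\lra\Hom_R(\bL_R,C),
\end{gather*}
where $\Hom_R(C^1,C)$ is the object of $R$-linear derivations.

For $a,b\in A$ and $\xi\in P^1$ we have $\{a,b\}=0$ and $\{\xi,a\}=\xi(a)=\pm\{a,\xi\}$. So $\Pi$ maps the first sequence to the second, and on both outer terms it evaluates vector fields on one-forms.

For a linear form $\sum\xi_i\,\rd a_i$ we have
\[\iota_v\rd\Bigl(\sum\xi_i\,\rd a_i\Bigr)=\sum\bigl(v(\xi_i)\,\rd a_i\pm v(a_i)\,\rd\xi_i\bigr).\]
So $v\mapsto\iota_v\rd\theta$ maps the second sequence to the first, and on both outer terms it is contraction with $\pm c$. All four outer maps are equivalences by \eqref{eq:duality}, hence so are the two middle ones.

Finally, $c$ and $E$ come from the left-hand terms, where $E$ is the identity of $C^1$. These elements correspond to each other under \eqref{eq:duality}.
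\end{proof}

\begin{lm}\label{lm:sigma}
The cocycle $\sigma$ underlies a moment map for $\theta$ on the $\g$-algebra $C$.
\end{lm}
\begin{proof}
As $\Pi$ is an equivariant equivalence, it is enough to give a homotopy between $\Pi(\partial\theta)\simeq-\partial E$ and $\Pi(\rd\sigma)$. These are the strict cocycles $u\mapsto[E,X_u]$ and $u\mapsto X_{\sigma(u)}$. They are equal, because $X_u$ has weight $p-1$ when $u$ is a $p$-vector.
\end{proof}

We fix this moment map. The next lemma says that every derivation of positive weight which preserves $\theta$ up to an exact form comes from $\g$. We omit the shifts by $n+1$ from its statement.

\begin{lm}\label{lm:cartan}
For $p\geq2$ the sequence
\[0\lra\rH(I^p)\lra\rH(\Der(C)^{p-1})\oplus\rH(I^p)\lra\rH((\bL_C)^p_\rel)\lra0\]
with the maps $u\mapsto(X_u,(p-1)u)$ and $(v,h)\mapsto\cL_v\theta-\rd h$ is exact.
\end{lm}
\begin{proof}
We compute with cohomology classes. The first map is injective since $p\geq2$. Lemma \ref{lm:sigma} gives $\cL_{X_u}\theta=(p-1)\rd u$, so the composite is zero. The second map is surjective by Lemma \ref{lm:liouville} and Cartan's formula
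\[\cL_v\theta=\iota_v\rd\theta+\rd\iota_v\theta.\]

By the antisymmetry of the bracket, $\iota_{X_u}\theta=\pm\Pi(\theta)(u)=\pm pu$. Hence $\iota_{X_u}\rd\theta=(p-1\pm p)\rd u$, and the coefficient is non-zero for either sign. Now suppose $\cL_v\theta=\rd h$. Then $\iota_v\rd\theta$ lies in the image of $\rd$, so it equals $\iota_{X_u}\rd\theta$ for some $u$. By Lemma \ref{lm:liouville} we have $v=X_u$. It follows that $\rd h=(p-1)\rd u$, and contracting with $E$ gives $h=(p-1)u$.
\end{proof}

Let $\Act(\h)$ be the fiber of $\Ham(\h)\to\Ham(0)$ at $(C,\theta)$. Its points are actions of $\h$ on $C$ together with a moment map for $\theta$. Lemma \ref{lm:sigma} provides a point of $\Act(\g)$.

\begin{thm}\label{thm:polyvectors}
For every positive Lie algebra $\h$, restriction of this point gives an equivalence
\[\Map(\h,\g)\lra\Act(\h).\]
In particular, $\gamma\mapsto(C_\gamma,\theta,\sigma(\gamma))$ is an equivalence $\Cois(f,n)\simeq\Act(\fe)$.
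\end{thm}
\begin{proof}
An action of $\h$ on a diagram in $\cM^{gr}$ is a Lie map from $\h$ to the endomorphisms of the diagram (apply \cite[Section 4.7.1]{Lu} to the enveloping algebra). Hence $\h\mapsto\Rep_\h$ takes colimits to limits of $\infty$-categories over $\cM^{gr}$, and so to limits of symmetric monoidal $\infty$-categories over $\cM^{gr}$. Restriction functors commute with cotangent complexes and with truncation by weight. Therefore $\Act$ takes colimits to limits, as does $\Map(-,\g)$. Free Lie algebras on one generator generate all positive Lie algebras under colimits. So we may assume that $\h$ is free on an element $x$, of degree $j$ and weight $p-1\geq1$.

A representation of this $\h$ is an object with an endomorphism $x$, which acts on tensor products by the Leibniz rule. Equivalently, it is an object with an infinitesimal automorphism $1+tx$ over the graded dual numbers $k[t]/t^2$. So an action of $\h$ on $C$ is a derivation $v$ of degree $j$ and weight $p-1$. If $V$ has weights $\geq2$, a morphism $\bu(1)\to V[1]$ is freely determined by its value on $x$. So a moment map is an element $h$ of $I^p$ with a homotopy $\rd h\simeq\cL_v\theta$. Thus $\Act(\h)$ is the space of points of $Z[j]$, where $Z$ is the fiber of
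\[\Der(C)^{p-1}\oplus I^p[n+1]\lra(\bL_C)^p_\rel[n+1],\qquad(v,h)\longmapsto\cL_v\theta-\rd h.\]

On the other side, $\Map(\h,\g)$ is the space of points $u$ of $I^p[n+1+j]$, and the image of $u$ has $(v,h)=(X_u,(p-1)u)$. By Lemma \ref{lm:cartan}, $\rH(Z)$ is the kernel of the displayed map on cohomology, and $\Map(\h,\g)\to\Act(\h)$ is bijective on homotopy groups at the base point. This holds for every $j$. Since both functors take colimits to limits, the map for $j$ is obtained by looping the map for $j+1$. Hence it is an equivalence.

The last claim follows from Theorem \ref{thm:MS1}.
\end{proof}

\section{The comparison theorem}

In this section we combine the two descriptions, first for algebras and then for stacks.

\subsection{Affine case}

\begin{thm}\label{thm:affine}
Let $f\colon A\to B$ be a morphism of commutative algebras in $\cM$ such that $\bL_A$ and $\bL_B$ are dualizable. Then $\Lambda$ induces an equivalence
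\[\Cois^{nd}(f,n)\simeq\Lagr(f,n).\]
For $B=0$ it is an equivalence $\Pois^{nd}(A,n)\simeq\Symp(A,n)$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:polyvectors}, $\Cois(f,n)$ is the space of the following data:
\begin{itemize}
\item a triple $(D,\eta,h)\in\Ham(\fe)$;
\item an equivalence $\phi\colon D\to C$ of graded $R$-algebras with a homotopy $\phi(\eta)\simeq\theta$.
\end{itemize}
A point is non-degenerate exactly when the $\fe$-algebra $D$ is initial. Initial objects form a contractible space, so $\Cois^{nd}(f,n)$ is the space of such data with $D=\DR(R)$. In this description $\gamma$ has $\phi=\mu_\gamma$ and $h=\mu_\gamma^{-1}(\sigma(\gamma))=\Lambda(\gamma)$.

By Proposition \ref{prop:deRham}, the space of pairs $(\eta,h)$ is identified with $\Isot(f,n)$ through $h$. So the fiber of $\Lambda$ over $h$ is the space of choices in the second item. As $\DR(R)$ and $C$ are free on their weight one parts, such a choice is an equivalence of $R$-modules $\phi^1\colon\bL_R[n]\to\bN$ with a homotopy
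\[\phi^1\circ\eta^\sharp\simeq\theta^\sharp=\pm\id_\bN.\]
This space is contractible if $\eta^\sharp\simeq\pm h^\sharp$ is an equivalence, that is, if $h$ is Lagrangian. Otherwise it is empty.
\end{proof}

\begin{remark}
The proof also describes the inverse of $\Lambda$. A Lagrangian structure $\omega$ identifies $\DR(R)$ with $C$ as a graded algebra. Transport the de Rham differential and $\omega$ to $C$. The result is an action of $\fe$ with a moment map for $\theta$, and therefore a Lie map $\fe\to\g$.
\end{remark}

\subsection{Derived stacks}

\begin{thm}\label{thm:stacks}
Let $f\colon L\to X$ be a morphism of derived Artin stacks. Then $\Lambda$ induces an equivalence
\[\Cois^{nd}(f,n)\simeq\Lagr(f,n)\]
lying over an equivalence $\Pois^{nd}(X,n)\simeq\Symp(X,n)$.
\end{thm}
\begin{proof}
The map $\Lambda$ is built from the adjoint action of polyvectors, their weight grading and the universal property of the de Rham algebra. So it commutes with forgetting the target of a morphism of algebras, which is induced by $I\subset P$. By (c) of Section \ref{sect:formal} it also commutes with $f^*$. We obtain a commutative diagram
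\[
\begin{array}{ccccc}
\Pois^{nd}(\cA_X,n)&\lra&\Pois^{nd}(f^*\cA_X,n)&\longleftarrow&\Cois^{nd}(f_\cA,n)\\[3pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[3pt]
\Symp(\cA_X,n)&\lra&\Symp(f^*\cA_X,n)&\longleftarrow&\Lagr(f_\cA,n).
\end{array}
\]
All the cotangent complexes involved are dualizable by (a). The vertical maps are equivalences by Theorem \ref{thm:affine}, applied to $\cA_X\to0$ in $\cC_X$ and to $f^*\cA_X\to0$ and $f_\cA$ in $\cC_L$. By \eqref{eq:coisstack} and \eqref{eq:lagrstack}, the fiber products of the two rows are $\Cois^{nd}(f,n)$ and $\Lagr(f,n)$.
\end{proof}

\end{document}
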